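\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Products of sets in the Heisenberg group:\\ the exponent $26/7$ over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite subset of a field of characteristic $p$, with $p=\infty$ in characteristic zero, and let $\cA=\{[a,b,0]:a,b\in A\}$ be the corresponding subset of the Heisenberg group. We prove that
\[
|\cA\cA|\gg_\eps |A|^{-\eps}\min\{|A|^{26/7},\,p|A|^2\}.
\]
The previous exponents were $29/8$ over $\mathbb R$ and $\mathbb C$, and $7/2$ over $\F_p$. In $\F_p$ the bound is optimal up to the factor $|A|^\eps$ for $|A|\ge p^{7/12}$. An optimal bound was previously known for $|A|\ge p^{2/3}$.
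\end{abstract}

\section{Introduction}

Throughout, $\F$ is a field of characteristic $p$. In characteristic zero we put $p=\infty$ and $1/p=0$. The Heisenberg group over $\F$ consists of the matrices
\[
[x,y,z]=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix},
\qquad [x,y,z][x',y',z']=[x+x',\,y+y',\,z+z'+xy'].
\]
For finite $A_1,A_2\subset\F$ write $[A_1,A_2,0]=\{[a,b,0]:a\in A_1,\ b\in A_2\}$. The constants in $\ll$ and $\gg$ depend only on the indicated parameters, and never on the field.

\subsection*{Previous results}

Let $\cA=[A,A,0]$. Hegyv\'ari and Hennecart \cite{HH} related the size of $\cA\cA$ to the sum--product problem, and conjectured that the correct exponent of $|A|$ for real sets is $4$. Shkredov \cite[Theorem 2]{Sh} proved that
\begin{equation}\label{eq:old}
|\cA\cA|\gg |A|^{7/2+c}\quad(A\subset\mathbb R),\qquad
|\cA\cA|\gg\min\{|A|^{7/2},\,p|A|^2\}\quad(A\subset\F_p),
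\end{equation}
where $c>0$ is a small absolute constant. (In \cite{AHKPV} the exponent $7/2$ in $\F_p$ is credited to \cite{HH}.) Anh, Ham, Koh, Pham and Vinh \cite{AHKPV} then proved that
\[
|\cA\cA|\gg |A|^{29/8}(\log|A|)^{-O(1)}\qquad(A\subset\mathbb C).
\]
To my knowledge, these are the best bounds in the literature for general sets.

Slightly more follows by combining known results. The argument of \cite{AHKPV} turns a Balog--Wooley decomposition \cite{BW} with energies at most $|A|^{3-\delta}$ into the exponent $7/2+\delta/2$. Xue's value $\delta=3/11$ \cite{Xue} therefore gives $40/11$ over $\mathbb R$. Lewko's recent incidence theorem \cite{Le} makes arguments of this kind available for small sets in positive characteristic as well.

\subsection*{New results}

\begin{theorem}\label{thm:main}
Let $\eps>0$, let $A\subset\F$ be finite with $|A|\ge2$, and let $\cA=[A,A,0]$. Then
\[
|\cA\cA|\gg_\eps |A|^{-\eps}\min\{|A|^{26/7},\,p|A|^2\}.
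\]
More generally, if $\cA=[A_1,A_2,0]$ with $|A_1|,|A_2|\ge2$, then
\begin{equation}\label{eq:general}
|\cA\cA|\gg_\eps|\cA|^{1-\eps}\,\min\{|A_1|^{6/7},p^{1/2}\}\,\min\{|A_2|^{6/7},p^{1/2}\}.
\end{equation}
In characteristic zero this reads $|\cA\cA|\gg_\eps|\cA|^{13/7-\eps}$.
\end{theorem}

For comparison,
\[
\tfrac72=3.5,\qquad \tfrac{29}8=3.625,\qquad \tfrac{40}{11}=3.636\ldots,\qquad \tfrac{26}7=3.714\ldots.
\]
To reach $26/7$ by the argument of \cite{AHKPV} one would need $\delta=3/7$. That would imply the sum--product exponent $10/7$, whereas the best known exponents are only slightly above $4/3$; see \cite{Cu,ZWZ}.

In $\F_p$, Theorem~\ref{thm:main} improves \eqref{eq:old} by a power of $|A|$ whenever $|A|\le p^{2/3-\eta}$ with $\eta>0$ fixed. The interval $A=\{1,\dots,n\}\subset\F_p$ has $|\cA\cA|\le p|A+A|^2\le4pn^2$. So the theorem is optimal, up to the factor $|A|^\eps$, for all $p^{7/12}\le|A|\le p$. The conjectured exponent $4$ for real sets is not proved here.

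Theorem~\ref{thm:main} follows from an energy estimate. For finite $B\subset\F^*$ and $\lambda\in\F^*$ put
\[
f_B(\lambda)=\#\{(x,x',z,z')\in B^4:\ x+z=x'+z',\ x'=\lambda x\},\qquad
\cE(B)=\sum_{\lambda\in\F^*}f_B(\lambda)^2 .
\]
Then $\cE(B)$ is the number of solutions of $g_1g_2=g_3g_4$ in $[B,B,0]$; see Section~\ref{sec:deduce}.

\begin{theorem}\label{thm:energy}
Let $\eps>0$ and let $A\subset\F^*$ have $n\ge1$ elements. There is a set $B\subset A$ with $|B|\gg_\eps n$ and
\[
\cE(B)\ll_\eps n^{\eps}\left(n^{30/7}+\frac{n^6}p\right).
\]
\end{theorem}

\subsection*{The method}

The arguments in \cite{Sh,AHKPV} pass to the six-variable equation $x(z-z')=y(w-w')$. We keep all eight variables. After pigeonholing, $\cE(B)$ is controlled by the number of quadruples $(x,x',\mu x,\mu x')\in B^4$ for which $x-x'$ and $\mu(x-x')$ lie in a set $D$ of popular differences, and $x'/x$ lies in a set $\Lambda$ of popular ratios.

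The new step is to apply a sum--product estimate inside each fibre $B\cap\mu^{-1}B$. Many differences of this fibre lie in $D\cap\mu^{-1}D$, which is small on average over $\mu$. By the ``few sums, many products'' principle of Elekes and Ruzsa \cite{ER}, the corresponding pairs determine many ratios. But all these ratios lie in the single set $\Lambda$, which is small when the energy is large.

The only external result we use is the Szemer\'edi--Trotter theorem, in the following form.

\begin{theorem}[Lewko {\cite[Theorem 1]{Le}}]\label{thm:ST}
The number of incidences between a finite set $P$ of points and a finite set $\cL$ of lines in $\F^2$ is at most
\[
3(|P||\cL|)^{2/3}+|P|+|\cL|+\frac{2|P||\cL|}p .
\]
\end{theorem}

A similar estimate was obtained independently by Miao and Xie \cite{MX}. We use Theorem~\ref{thm:ST} only through Lemma~\ref{lem:cubes}. In characteristic zero that lemma is a standard consequence of the theorems of Szemer\'edi--Trotter \cite{ST} and T\'oth \cite{To}, so our results there do not depend on \cite{Le}.

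\section{Incidence lemmas}

\begin{lemma}\label{lem:cubes}
Let $U\subset\F$ be finite and nonempty. For a line $\ell\subset\F^2$ put $\alpha_\ell=|\ell\cap(U\times U)|$. Then
\[
\sum_{\ell:\ \alpha_\ell\ge\max\{2,\,8|U|^2/p\}}\alpha_\ell^3\ll|U|^4\log(2|U|).
\]
\end{lemma}

\begin{proof}
Let $k\ge k_0:=\max\{2,8|U|^2/p\}$, and let $N_k$ be the number of lines with $\alpha_\ell\ge k$. It is finite because $k\ge2$. Theorem~\ref{thm:ST} gives
\[
kN_k\le3(|U|^2N_k)^{2/3}+|U|^2+\tfrac12kN_k+\tfrac14kN_k ,
\]
so $N_k\ll|U|^4/k^3+|U|^2/k$. Since $N_k=0$ for $k>|U|$, we have $N_k\ll|U|^4/k^3$. Now sum over $k=2^jk_0\le|U|$.
\end{proof}

The next lemma bounds the number of pairs of popular differences whose ratio lies in a given set. It is a variant of Xue's asymmetric estimates \cite{Xue}; for the symmetric case see \cite{MRS}. For $S\subset\F$ and $\lambda\in\F^*$ write
\[
S_\lambda=\{s\in S:\lambda s\in S\}.
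\]

\begin{lemma}\label{lem:ratios}
Let $U,V\subset\F$ be finite and nonempty, and let $\Lambda\subset\F^*$ satisfy $|\Lambda|\le|U|^2$. Suppose that every element of $S\subset\F$ has at least $t>0$ representations as $u-v$ with $u\in U$, $v\in V$. Then
\[
t^2\sum_{\lambda\in\Lambda}|S_\lambda|
\ll|\Lambda|^{1/2}|U|^{5/3}|V|^{4/3}\log(2|U||V|)+\frac{|\Lambda||U|^2|V|^2}p .
\]
\end{lemma}

\begin{proof}
In this proof $\ell$ ranges over the lines with slope in $\Lambda$. Put $\alpha_\ell=|\ell\cap(U\times U)|$, $\beta_\ell=|\ell\cap(V\times V)|$ and $\sigma=\log(2|U||V|)$. The lines of each slope partition the plane, so
\begin{equation}\label{eq:first}
\sum_\ell\alpha_\ell=|\Lambda||U|^2,\qquad\sum_\ell\beta_\ell=|\Lambda||V|^2 .
\end{equation}
If $s=u_1-v_1$ and $\lambda s=u_2-v_2$, then $(u_1,u_2)$ and $(v_1,v_2)$ lie on a common line of slope $\lambda$. The line and the two points determine $\lambda$, $s$ and both representations. Hence
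\[
t^2\sum_{\lambda\in\Lambda}|S_\lambda|\le\sum_\ell\alpha_\ell\beta_\ell .
\]

By \eqref{eq:first}, the lines with $\alpha_\ell\le8|U|^2/p$ or $\beta_\ell\le8|V|^2/p$ contribute at most $16|\Lambda||U|^2|V|^2/p$. Let $\cL$ be the set of the remaining lines. They satisfy $\alpha_\ell,\beta_\ell\ge1$, so
\[
|\cL|\le|\Lambda||U|^2\le|U|^4,\qquad|\cL|\le|\Lambda||V|^2 .
\]
Lemma~\ref{lem:cubes}, together with the bound $|\cL|\le|U|^4$ for the lines with $\alpha_\ell=1$, gives
\[
\sum_{\ell\in\cL}\alpha_\ell^3\ll\sigma|U|^4,\qquad
\sum_{\ell\in\cL,\ \beta_\ell\ge2}\beta_\ell^3\ll\sigma|V|^4 .
\]
By H\"older's inequality,
\[
\sum_{\ell\in\cL,\ \beta_\ell\ge2}\alpha_\ell\beta_\ell
\le\Big(\sum_{\ell\in\cL}\alpha_\ell\Big)^{1/2}\Big(\sum_{\ell\in\cL}\alpha_\ell^3\Big)^{1/6}\Big(\sum_{\ell\in\cL,\ \beta_\ell\ge2}\beta_\ell^3\Big)^{1/3}
\ll\sigma|\Lambda|^{1/2}|U|^{5/3}|V|^{4/3}
\]
and
\[
\sum_{\ell\in\cL,\ \beta_\ell=1}\alpha_\ell\beta_\ell
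\le|\cL|^{2/3}\Big(\sum_{\ell\in\cL}\alpha_\ell^3\Big)^{1/3}
\ll\sigma|\Lambda|^{2/3}|U|^{4/3}|V|^{4/3}.
\]
Since $|\Lambda|^{1/6}\le|U|^{1/3}$, the second bound is at most the first.
\end{proof}

The following consequence is the estimate that we apply inside the fibres. For real sets with $|U|=|V|=|\Lambda|$ it gives the exponent $11/6$ of the four-pencil bound of Roche-Newton and Warren \cite{RW}.

\begin{lemma}\label{lem:pencils}
Let $U,V,\Lambda\subset\F^*$ be finite and nonempty, with $V=-V$ and $\Lambda=\Lambda^{-1}$. Let
\[
e=\#\{(x,x')\in U\times U:\ x-x'\in V,\ x'/x\in\Lambda\}.
\]
Then
\[
e\ll|\Lambda|^{1/6}|U|^{11/9}|V|^{4/9}\log(2|U||V|)+p^{-1/3}|\Lambda|^{1/3}|U|^{4/3}|V|^{2/3}.
\]
\end{lemma}

\begin{proof}
Assume $e>0$. Replacing $\Lambda$ by $\Lambda\cap(U/U)$, we may assume $|\Lambda|\le|U|^2$. The pairs counted by $e$ are the ordered edges of an undirected graph on $U$. Put $t=e/(4|U|)$, and let $S$ be the set of vertices of degree at least $t$. At most $2t|U|=e/2$ ordered edges have an endpoint outside $S$, so $\sum_{\lambda\in\Lambda}|S_\lambda|\ge e/2$.

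Each neighbour $u$ of a vertex $x\in S$ gives a representation $x=u-(u-x)$ with $u\in U$ and $u-x\in V$. Thus Lemma~\ref{lem:ratios} applies and gives
\[
\frac{e^3}{32|U|^2}\ll|\Lambda|^{1/2}|U|^{5/3}|V|^{4/3}\log(2|U||V|)+\frac{|\Lambda||U|^2|V|^2}p .
\]
Multiply by $|U|^2$ and take cube roots.
\end{proof}

\section{A regular subset}

For finite $Y\subset\F$ let $r_Y(d)=\#\{(y,y')\in Y\times Y:y-y'=d\}$. We need a large subset in which every element takes part in nearly the average number of popular differences. Lemmas of this kind for a single energy appear in \cite{Sha,Xue,RS}. Ours treats all levels of popularity at once.

\begin{lemma}\label{lem:regular}
Let $A\subset\F$ have $n\ge2$ elements, let $m\ge1$ be an integer, and put $\omega=n^{1/m}$. There are sets $B\subset X\subset A$ with $|B|\gg_m n$ such that the following holds. For each $i\in\{0,\dots,m\}$, the set
\[
D^{(i)}=\{d\in\F^*:\ r_X(d)\ge\omega^i\}
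\]
satisfies
\begin{equation}\label{eq:regular}
\#\{u\in X:\ u-x\in D^{(i)}\}\ge\frac{\omega^{i-1}|D^{(i)}|}n\qquad\text{for every }x\in B.
\end{equation}
\end{lemma}

\begin{proof}
For $Y\subset A$ put $D^{(i)}(Y)=\{d\in\F^*:r_Y(d)\ge\omega^i\}$ and
\[
\Psi(Y)=\big\{(i,j)\in\{0,\dots,m\}\times\{0,\dots,2m\}:\ |D^{(i)}(Y)|\ge\omega^j\big\}.
\]
If $Y\subset Y'$, then $\Psi(Y)\subset\Psi(Y')$. Let $\eta=1/(2m+2)$. Start with $X=A$. As long as some $Y\subset X$ has $|Y|\ge\eta|X|$ and $\Psi(Y)\ne\Psi(X)$, replace $X$ by $Y$. This stops after at most $(m+1)(2m+1)$ steps, so the final set satisfies $|X|\gg_m n$.

Write $D^{(i)}=D^{(i)}(X)$. If this set is nonempty, then $\omega^j\le|D^{(i)}|<\omega^{j+1}$ for some $0\le j\le2m$, because $|D^{(i)}|\le n^2$. Therefore
\begin{equation}\label{eq:stable}
|D^{(i)}(Y)|\ge\omega^{-1}|D^{(i)}|\qquad\text{whenever }Y\subset X,\ |Y|\ge\eta|X|.
\end{equation}

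Let $Y_i$ be the set of $x\in X$ for which the inequality in \eqref{eq:regular} fails. Suppose that $|Y_i|\ge\eta|X|$, and count the pairs $(u,x)\in Y_i\times Y_i$ with $u-x\in D^{(i)}$. By the definition of $Y_i$, there are fewer than $\omega^{i-1}|D^{(i)}|$ of them. Since $D^{(i)}(Y_i)\subset D^{(i)}$, there are also at least $\omega^i|D^{(i)}(Y_i)|$ of them. This contradicts \eqref{eq:stable}. Hence $|Y_i|<\eta|X|$ for every $i$, and $B=X\setminus\bigcup_{i=0}^mY_i$ has at least $|X|/2$ elements.
\end{proof}

\section{Proof of Theorem \ref{thm:energy}}

The case $n=1$ is trivial, so let $n\ge2$. Fix an integer $m\ge1$, and take $\omega=n^{1/m}$, $X$, $B$ and $D^{(i)}$ from Lemma~\ref{lem:regular}. In this section $P\lesssim P'$ means $P\le C_m\omega^{C}P'$, where $C$ is absolute and $C_m$ depends only on $m$. In particular $\omega\lesssim1$ and $\log n\lesssim1$. We shall prove that
\begin{equation}\label{eq:goal}
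\cE(B)\lesssim n^{30/7}+n^6/p .
\end{equation}
The theorem then follows on taking $m$ large in terms of $\eps$.

\subsection*{Step 1: pigeonholing}

We have $f_B(1)=|B|^2\le n^2$. For $\lambda\ne1$,
\[
f_B(\lambda)=\sum_{x\in B_\lambda}r_B(x-\lambda x)\le\sum_{x\in B_\lambda}r_X(x-\lambda x).
\]
Each difference in the last sum is nonzero and satisfies $1\le r_X(x-\lambda x)\le\omega^m$. So it lies in one of the sets
\[
P^{(i)}=\{d\in\F^*:\ \omega^i\le r_X(d)<\omega^{i+1}\}\subset D^{(i)},\qquad0\le i\le m.
\]
Put
\[
h_i(\lambda)=\#\{(x,x')\in B\times B:\ x'/x=\lambda,\ x-x'\in P^{(i)}\}.
\]
Then $f_B(\lambda)\le\sum_i\omega^{i+1}h_i(\lambda)$ for $\lambda\ne1$. By Cauchy--Schwarz there is an $i$ such that, with $\rho=\omega^i$ and $h=h_i$,
\[
\cE(B)\lesssim n^4+\rho^2\sum_\lambda h(\lambda)^2 .
\]
Fix this $i$ and write $P=P^{(i)}$ and $D=D^{(i)}$. We may assume that $h$ is not identically zero, so $D\ne\emptyset$. Note that $P=-P$, $D=-D$, $h(\lambda)=h(1/\lambda)\le n$, and
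\begin{equation}\label{eq:sumh}
\sum_\lambda h(\lambda)\le\sum_{d\in P}r_X(d)\le\omega\rho|D|.
\end{equation}

By dyadic pigeonholing there is $H\ge1$ such that the set $\Lambda=\{\lambda:H\le h(\lambda)<2H\}$ satisfies $\sum_\lambda h(\lambda)^2\lesssim\sum_{\lambda\in\Lambda}h(\lambda)^2$. We have $\Lambda=\Lambda^{-1}$.

Two pairs in $B\times B$ have the same ratio exactly when the second is $\mu$ times the first, for a unique $\mu\in\F^*$. Hence $\sum_{\lambda\in\Lambda}h(\lambda)^2=\sum_{\mu\in\F^*}e_\mu$, where
\[
e_\mu=\#\{(x,x')\in B_\mu\times B_\mu:\ x-x'\in P_\mu,\ x'/x\in\Lambda\}.
\]
Here $B_\mu=B\cap\mu^{-1}B$ and $P_\mu\subset D_\mu=D\cap\mu^{-1}D$.

By dyadic pigeonholing again, there is $1\le k\le n$ such that the set $M=\{\mu:k\le|B_\mu|<2k\}$ satisfies $\sum_\mu e_\mu\lesssim\sum_{\mu\in M}e_\mu$. Put
\[
L=|M|,\qquad Q=\sum_{\mu\in M}e_\mu,\qquad R=\sum_{\mu\in M}|D_\mu|,\qquad T=\rho^3|D|.
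\]
We now have $\cE(B)\lesssim n^4+\rho^2Q$, so it suffices to prove
\begin{equation}\label{eq:goal2}
\rho^2Q\lesssim n^{30/7}+n^6/p .
\end{equation}

\subsection*{Step 2: elementary bounds}

Every finite $S\subset\F^*$ satisfies $\sum_{\mu\in\F^*}|S_\mu|=|S|^2$. Thus
\begin{equation}\label{eq:trivial}
Lk\le|B|^2\le n^2,\qquad Lk^2\le n^3,\qquad R\le|D|^2 .
\end{equation}
In particular $|M|\le|X|^2$. From $e_\mu\le|B_\mu||D_\mu|$ and $e_\mu\le|B_\mu|^2$ we get
\begin{equation}\label{eq:Qtrivial}
Q\le2kR,\qquad Q\le4Lk^2\le4kn^2 .
\end{equation}
Finally, $Q\le\sum_{\lambda\in\Lambda}h(\lambda)^2\le4H^2|\Lambda|$, and $H|\Lambda|\le\omega\rho|D|$ by \eqref{eq:sumh}. Therefore
\begin{equation}\label{eq:Lambda}
|\Lambda|\,Q\lesssim\rho^2|D|^2 .
\end{equation}

\subsection*{Step 3: the sizes of the sets $D_\mu$}

Apply Lemma~\ref{lem:ratios} with $U=V=X$, $S=D$, $t=\rho$, and with $M$ as the set of ratios. It gives
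\[
\rho^2R\lesssim L^{1/2}n^3+Ln^4/p .
\]
If the second term is the larger, then \eqref{eq:Qtrivial} and \eqref{eq:trivial} give $\rho^2Q\le2k\rho^2R\lesssim Lkn^4/p\le n^6/p$, and \eqref{eq:goal2} holds. So we may assume that
\begin{equation}\label{eq:R}
R\lesssim L^{1/2}n^3\rho^{-2}.
\end{equation}

\subsection*{Step 4: the sizes of the sets $B_\mu$}

By \eqref{eq:regular}, every $x\in B$ has at least $t=\rho|D|/(\omega n)$ representations as $u-v$ with $u\in X$ and $v\in D$. Apply Lemma~\ref{lem:ratios} with $U=X$, $V=D$, $S=B$, and again with $M$ as the set of ratios. It gives
\[
\frac{\rho^2|D|^2}{n^2}\,Lk\lesssim L^{1/2}n^{5/3}|D|^{4/3}+\frac{Ln^2|D|^2}p .
\]
If the second term is the larger, then $\rho^2k\lesssim n^4/p$. In that case \eqref{eq:Qtrivial} gives $\rho^2Q\le4\rho^2kn^2\lesssim n^6/p$, and \eqref{eq:goal2} holds. So we may assume that $L^{1/2}k\,\rho^2|D|^{2/3}\lesssim n^{11/3}$. Taking sixth powers,
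\begin{equation}\label{eq:k}
(Lk^2)^3\,T^4\lesssim n^{22}.
\end{equation}

\subsection*{Step 5: the estimate inside the fibres}

For each $\mu\in M$ with $e_\mu>0$, apply Lemma~\ref{lem:pencils} with $U=B_\mu$, $V=D_\mu$ and the set $\Lambda$. Since $P_\mu\subset D_\mu$, we obtain
\[
e_\mu\lesssim|\Lambda|^{1/6}k^{11/9}|D_\mu|^{4/9}+p^{-1/3}|\Lambda|^{1/3}k^{4/3}|D_\mu|^{2/3}.
\]
Summing over $\mu\in M$ and using H\"older's inequality,
\begin{equation}\label{eq:Q}
Q\lesssim|\Lambda|^{1/6}k^{11/9}L^{5/9}R^{4/9}+p^{-1/3}|\Lambda|^{1/3}k^{4/3}L^{1/3}R^{2/3}.
\end{equation}

\emph{Case 1: the first term in \eqref{eq:Q} is at least the second.} This always holds in characteristic zero. Then $Q^{18}\lesssim|\Lambda|^3k^{22}L^{10}R^8$. Multiplying by $Q^3$ and using \eqref{eq:Lambda},
\[
Q^{21}\lesssim\rho^6|D|^6k^{22}L^{10}R^8 .
\]
By \eqref{eq:R} and the bound $R\le|D|^2$,
\[
R^8=R^{9/2}R^{7/2}\lesssim L^{9/4}n^{27/2}\rho^{-9}|D|^7 .
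\]
Hence, by \eqref{eq:k} and the bound $Lk\le n^2$,
\begin{align*}
(\rho^2Q)^{21}
&\lesssim n^{27/2}\rho^{39}|D|^{13}k^{22}L^{49/4}\\
&=n^{27/2}\,\big((Lk^2)^3T^4\big)^{13/4}\,(Lk)^{5/2}\\
&\lesssim n^{27/2+143/2+5}=n^{90}.
\end{align*}
Thus $\rho^2Q\lesssim n^{30/7}$.

\medskip
\emph{Case 2: the second term in \eqref{eq:Q} is the larger.} Then $Q^3\lesssim|\Lambda|k^4LR^2/p$. Multiplying by $\rho^8Q$ and using \eqref{eq:Lambda} and \eqref{eq:R},
\[
(\rho^2Q)^4\lesssim\frac{\rho^{10}|D|^2k^4L\cdot Ln^6\rho^{-4}}p=(TLk^2)^2\,\frac{n^6}p .
\]
By \eqref{eq:k} and \eqref{eq:trivial}, $(TLk^2)^4=(Lk^2)^3T^4\cdot Lk^2\lesssim n^{25}$. Therefore
\[
\rho^2Q\lesssim\big(n^{25/6}\big)^{3/4}\Big(\frac{n^6}p\Big)^{1/4}\le n^{25/6}+\frac{n^6}p .
\]
Since $25/6<30/7$, inequality \eqref{eq:goal2} holds in this case too. This proves \eqref{eq:goal} and Theorem~\ref{thm:energy}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:deduce}

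It suffices to prove \eqref{eq:general}. For $j=1,2$ put $n_j=|A_j|$. The set $A_j\setminus\{0\}$ has at least $n_j/2$ elements, so Theorem~\ref{thm:energy} provides $B_j\subset A_j\setminus\{0\}$ with
\[
|B_j|\gg_\eps n_j,\qquad\cE(B_j)\ll_\eps\frac{n_j^{6+\eps}}{\min\{n_j^{12/7},\,p\}} .
\]
For $x,z\in B_1$ and $y,w\in B_2$ we have
\[
[x,w,0]\,[z,y,0]=[x+z,\ y+w,\ xy]\in\cA\cA .
\]
Two quadruples $(x,z,y,w)$ and $(x',z',y',w')$ give the same product exactly when
\[
x+z=x'+z',\qquad y'+w'=y+w,\qquad x'/x=y/y' .
\]
Group the solutions by the common value $\lambda=x'/x=y/y'$. Their number is
\[
\sum_{\lambda\in\F^*}f_{B_1}(\lambda)f_{B_2}(\lambda)\le\cE(B_1)^{1/2}\cE(B_2)^{1/2}.
\]
There are $|B_1|^2|B_2|^2$ quadruples in all, so Cauchy--Schwarz gives
\[
|\cA\cA|\ge\prod_{j=1}^2\frac{|B_j|^4}{\cE(B_j)^{1/2}}
\gg_\eps\prod_{j=1}^2n_j^{1-\eps/2}\min\{n_j^{6/7},\,p^{1/2}\}.
\]
Since $|\cA|=n_1n_2$, this proves \eqref{eq:general}. \qed

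\end{document}
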